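# COUPLED WAVES DRIVEN FROM BOTH ENDS: LINEAR EVOLUTION OF THE SPECTRAL TRANSFORM AND EXACT LIFESPAN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial-boundary value problem for $n$ waves coupled through an evolving medium, when some waves are prescribed at $x=+\infty$ and the others at $x=-\infty$, with arbitrary time dependence. The wave numbers of the two groups are assumed not to interlace. The main theorem states that one block of the transfer matrix obeys a *linear* equation, that the solution follows from one Wiener–Hopf factorization of a known matrix, and that it exists exactly as long as this factorization does. The initial field is only assumed integrable, and may be large and contain solitons. For two waves this solves the case for which Leon concluded that the boundary values partly destroy integrability. We obtain global existence for one sign of the coupling and the exact breakdown time for the other.

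## 1. Introduction

The spectral transform solves a nonlinear evolution when it turns it into an equation that can be integrated. Leon [1] showed that a very general time dependence of the transform, even a nonlinear one, still corresponds to a closed evolution of the field. His main application is the system

$$q_t=\int_{\mathbb R} g\,a_1\bar a_2\,dk,\qquad a_{1,x}=qa_2,\qquad a_{2,x}-2ika_2=\sigma\bar q a_1,\qquad \sigma=\pm1, \tag{1.1}$$

in which each wave $a_j(k,x,t)$ may be prescribed at either end of the $x$-axis.

Suppose that the two waves are prescribed at opposite ends, with values $J_1,J_2$, as in backscattering. The equations found in [1] for the reflection and transmission coefficients $\alpha,\beta$ are then nonlinear and nonlocal in $k$. Section 5.5 of [1] presents the case $J_1J_2\neq0$ as one that cannot be solved explicitly.

The question treated here is whether boundary values at opposite ends really obstruct integration. They do not. The ratio $b=\sigma\bar\alpha/\bar\beta$ obeys

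$$b_t=\lambda b+\pi gJ_1\bar J_2, \tag{1.2}$$

where $\lambda$ depends on the boundary data alone. The mechanism behind (1.2) works for any number of waves. It also gives what the formal scheme of [1] does not address: existence, uniqueness and the exact lifespan of the solution.

Section 2 collects the tools, and Section 3 contains the general theorem. Section 4 reduces the lifespan to the positivity of a finite matrix. Section 5 treats (1.1) and compares the results with earlier work. Two lemmas on factorization are proved in the appendix.

## 2. Notations, definitions and basic tools

We use $n\times n$ matrices. Fix a real matrix $D=\mathrm{diag}(d_1,\dots,d_n)$ and a diagonal matrix $\eta$ with entries $\pm1$. Set

$$d_{jl}=d_j-d_l,\qquad X^\sharp=\eta X^\dagger\eta,\qquad X^{[x]}=e^{ikDx}Xe^{-ikDx},\qquad |X|=\sum_{j,l}|X_{jl}|,$$

and write $X^{-\sharp}=(X^\sharp)^{-1}$ and $\overline{\mathbb R}=[-\infty,+\infty]$. The variable $k$ is real unless stated otherwise.

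The Wiener algebra $\mathcal W$ consists of the matrix functions

$$f(k)=\int\hat f(s)e^{iks}\,ds,\qquad \|f\|=\int|\hat f(s)|\,ds<\infty .$$

We adjoin the unit $\mathbf 1$. By Wiener's lemma, an element of $\mathbf 1+\mathcal W$ that is invertible at every $k$ has its inverse in $\mathbf 1+\mathcal W$.

For $x\in\overline{\mathbb R}$, with the convention $0\cdot\infty=0$, define

$$(P_xf)_{jl}(k)=\int_{s>-d_{jl}x}\hat f_{jl}(s)e^{iks}\,ds. \tag{2.1}$$

The following properties can be read from this formula.

**(P1)** $P_x$ and $1-P_x$ are projections of norm at most one. For each $f$, the map $x\mapsto P_xf$ is continuous on $\overline{\mathbb R}$.

**(P2)** Their ranges $\mathcal W_x^+$ and $\mathcal W_x^-$ are closed subalgebras, and $(P_xf)^\sharp=(1-P_x)f^\sharp$.

**(P3)** For finite $x$ we have $(P_xf)^{[x]}=P(f^{[x]})$, where $P=P_0$ is the Cauchy projection

$$Pf(k)=\frac1{2\pi i}\int\frac{f(\ell)\,d\ell}{\ell-k-i0}=\frac12f(k)+\frac i{2\pi}\,\mathrm{p.v.}\!\int\frac{f(\ell)\,d\ell}{k-\ell}. \tag{2.2}$$

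Hence $P_x$ commutes with left and right multiplication by $X^{[-x]}$ when $X$ is independent of $k$.

**(P4)** The entry $(P_{\pm\infty}f)_{jl}$ equals $f_{jl}$ if $\pm d_{jl}>0$, vanishes if $\pm d_{jl}<0$, and equals $Pf_{jl}$ if $d_{jl}=0$.

We call $H\in\mathbf 1+\mathcal W$ *factorable at $x$* if

$$H=L_+L_-,\qquad L_\pm,\ L_\pm^{-1}\in\mathbf 1+\mathcal W_x^\pm .$$

The factors are unique because $\mathcal W_x^+\cap\mathcal W_x^-=\{0\}$. In particular, $H=H^\sharp$ implies $L_-=L_+^\sharp$. For finite $x$ this is the canonical Wiener–Hopf factorization of $H^{[x]}$. The next lemma, proved in the appendix, extends two classical facts to the ends of the line.

> **Lemma 1.** (a) The pairs $(x,H)$ such that $H$ is factorable at $x$ form an open subset of $\overline{\mathbb R}\times(\mathbf 1+\mathcal W)$. The factors are continuous on this set.
>
> (b) If $H+H^\dagger$ is positive definite at every $k$, then $H$ is factorable at every $x\in\overline{\mathbb R}$.

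The potentials form the real Banach space

$$\mathcal Q=\{Q\in L^1(\mathbb R):\ Q^\sharp=-Q,\ \ Q_{jl}=0\text{ when }d_{jl}=0\}.$$

Write $\tilde Q(x)=Q(x)^{[-x]}$. The Jost solution $Y$ and the transfer matrix $S$ are defined by

$$Y_x=\tilde QY,\qquad Y(-\infty)=\mathbf 1,\qquad S=Y(+\infty).$$

The integral $\int_{-\infty}^x\tilde Q\,dy$ belongs to $\mathcal W$, with norm $\int_{-\infty}^x|Q|\,dy$. Multiplication by $\tilde Q(y)$ has norm at most $|Q(y)|$ on $\mathcal W$. The $m$-th term of the Volterra series for $Y$ therefore has norm at most $\|Q\|_{L^1}^m/m!$. It follows that $Q\mapsto Y-\mathbf 1$ is real analytic from $\mathcal Q$ to $C(\overline{\mathbb R},\mathcal W)$. Also $Y^\sharp Y=\mathbf 1$, since $\tilde Q^\sharp=-\tilde Q$.

> **Lemma 2.** Let $Q\in\mathcal Q$ and $\rho_-=\rho_-^\sharp\in\mathcal W\cap L^1(dk)$. Put
> $$\rho=Y\rho_-Y^\sharp,\qquad h=[\tilde Q,\rho],\qquad F=\Big[D,\int\rho^{[x]}dk\Big],\qquad V=2\pi P_x\rho .$$
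> Then $F\in\mathcal Q$. It is given by a linear map of $(\rho_-,h)$, with the bound
> $$\|F\|_{L^1}\le2\pi\Big(\|\rho_-\|+\int\|h(y)\|\,dy\Big). \tag{2.3}$$
> Moreover $V\in C(\overline{\mathbb R},\mathcal W)$, and for each $k$
> $$V_x=\tilde F+[\tilde Q,V]. \tag{2.4}$$

*Proof.* We have $\rho(x)=\rho_-+\int_{-\infty}^xh\,dy$, both in $\mathcal W$ and in $L^1(dk)$. Fourier inversion gives

$$F_{jl}(x)=2\pi d_{jl}\Big(\widehat{(\rho_-)}_{jl}(-d_{jl}x)+\int_{-\infty}^x\hat h_{jl}(y,-d_{jl}x)\,dy\Big). \tag{2.5}$$

Integrating the modulus in $x$ proves (2.3). The relation $F^\sharp=-F$ follows from $\rho^\sharp=\rho$, and the continuity of $V$ from (P1).

A change of variable in (2.1) shows that

$$\int_y^xd_{jl}\,\hat f_{jl}(-d_{jl}z)\,e^{-ikd_{jl}z}\,dz=\big((P_x-P_y)f\big)_{jl}.$$

Using this in (2.5), with Fubini's theorem, we get

$$\int_{-\infty}^x\tilde F\,dz=2\pi(P_x-P_{-\infty})\rho_-+2\pi\int_{-\infty}^x(P_x-P_y)h(y)\,dy=V(x)-V(-\infty)-2\pi\int_{-\infty}^xP_yh(y)\,dy .$$

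By (P3), $2\pi P_yh(y)=[\tilde Q(y),V(y)]$. This proves (2.4). ∎

## 3. General theorem

Choose a real number $d_*$. Let $\Pi_+$ be the diagonal projection on the components with $d_j<d_*$, and let $\Pi_-=\mathbf 1-\Pi_+$. Either may be zero. We study the problem

$$Q_t=\Big[D,\int\rho^{[x]}dk\Big],\qquad\rho=\Psi C\Psi^\sharp,\qquad Q|_{t=0}=Q_0, \tag{3.1}$$

$$\Psi_x=\tilde Q\Psi,\qquad \Pi_+\Psi(+\infty)+\Pi_-\Psi(-\infty)=\mathbf 1. \tag{3.2}$$

The boundary datum $C(k,t)=C^\sharp(k,t)$ is any continuous function of $t\ge0$ with values in $\mathcal W\cap L^1(dk)$.

For example, let $C=gJJ^\dagger\eta$ with $g$ real and $J$ a column vector. Then $a=e^{ikDx}\Psi J$ satisfies

$$a_x=(ikD+Q)a,\qquad Q_t=\Big[D,\int g\,aa^\dagger\eta\,dk\Big].$$

The amplitude $e^{-ikd_jx}a_j$ tends to $J_j$ at $+\infty$ for the first group of waves, and at $-\infty$ for the second. Matrices $C$ of higher rank describe partially coherent inputs.

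The substitution

$$(D,\ k,\ C(k))\ \longmapsto\ (-D,\ -k,\ -C(-k)) \tag{3.3}$$

leaves the equations unchanged and reverses the order of the $d_j$. So our results also cover the case where the larger $d_j$ are prescribed at $+\infty$. When the $d_j$ are inverse group velocities, these orderings include the physical problem in which every wave is given at the end where it enters.

Problem (3.2) is solvable exactly when $\Delta=\Pi_+S+\Pi_-$ is invertible at every $k$, and then $\Psi=Y\Delta^{-1}$. We call such potentials *regular*. They form an open subset of $\mathcal Q$. A *solution* is a $C^1$ curve of regular potentials that satisfies (3.1). Our spectral transform is the block $B=\Pi_+S\Pi_-$. Since $SS^\sharp=\mathbf 1$,

$$\Psi^{-1}\Psi^{-\sharp}=\Delta\Delta^\sharp=\mathbf 1+B+B^\sharp. \tag{3.4}$$

Let $\Psi_0$ be the solution of (3.2) for $Q_0$. The following matrices are defined for all $t\ge0$ from the data alone, by linear operations:

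$$\Omega=2\pi P_{+\infty}(\Pi_+C\Pi_+)+2\pi P_{-\infty}(\Pi_-C\Pi_-),\qquad E_t=\Omega E,\quad E(0)=\mathbf 1, \tag{3.5}$$

$$H(x,t)=\mathbf 1-2\pi\,\Psi_0(x)\Big(\int_0^tE^{-1}CE^{-\sharp}\,d\tau\Big)\Psi_0(x)^\sharp. \tag{3.6}$$

> **Theorem 1.** For every regular $Q_0$, problem (3.1)–(3.2) has a unique maximal solution, defined on an interval $[0,t_*)$ with $0<t_*\le\infty$. On compact subintervals it depends continuously on $Q_0$ and $C$.
>
> **(i)** The spectral transform obeys the linear equation
> $$B_t=\Omega B+B\Omega^\sharp-2\pi\,\Pi_+C\Pi_-. \tag{3.7}$$
>
> **(ii)** For $t<t_*$ and $x\in\overline{\mathbb R}$, the matrix $H(x,t)$ is factorable at $x$. Write $H=LL^\sharp$ for this factorization. Then
> $$\Psi=L^{-1}\Psi_0E^{-1},\qquad Q(x,t)=Q_0(x)-\lim_{\kappa\to+\infty}\kappa\,\big[D,L^{[x]}(i\kappa)\big], \tag{3.8}$$
> where $x$ is finite in the second formula and $L^{[x]}$ is continued analytically to the upper half-plane.
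>
> **(iii)** The lifespan $t_*$ is the first time at which $H(x,t)$ is not factorable at $x$ for some $x\in\overline{\mathbb R}$. If there is no such time, $t_*=\infty$.

*Proof.* **Local solution.** Apply Lemma 2 with $\rho_-=\Delta^{-1}C\Delta^{-\sharp}$. On the regular potentials, $\rho_-\in\mathcal W$ and $h\in L^1(\mathbb R,\mathcal W)$ are continuous in $(Q,t)$. They are locally Lipschitz in $Q$, uniformly for bounded $t$, and linear in $C$. By (2.3), the same is true of $F\in\mathcal Q$.

Thus (3.1) is an ordinary differential equation $Q_t=F$ in a Banach space. Picard's theorem gives existence, uniqueness and continuous dependence. By analyticity in $Q$, the map $t\mapsto\Psi-\mathbf 1\in C(\overline{\mathbb R},\mathcal W)$ is $C^1$.

**Time dependence of $\Psi$.** Equation (2.4) and $Q_t=F$ give

$$(\Psi_t-V\Psi)_x=\tilde Q(\Psi_t-V\Psi).$$

Hence $\Psi_t=V\Psi-\Psi\Omega'$ for some $\Omega'$ independent of $x$. Differentiating the boundary condition in $t$, we find

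$$\Omega'=\Pi_+V(+\infty)\Psi(+\infty)+\Pi_-V(-\infty)\Psi(-\infty).$$

The ordering of the $d_j$ now enters. By (P4),

$$\Pi_+V(+\infty)\Pi_-=0,\qquad\Pi_-V(-\infty)\Pi_+=0 .$$

Since $\Pi_\pm\Psi(\pm\infty)=\Pi_\pm$, it follows that

$$\Omega'=\Pi_+V(+\infty)\Pi_++\Pi_-V(-\infty)\Pi_- .$$

The same boundary condition gives $\Pi_\pm\rho(\pm\infty)\Pi_\pm=\Pi_\pm C\Pi_\pm$. So the unknown outgoing waves drop out, and $\Omega'=\Omega$:

$$\Psi_t=V\Psi-\Psi\Omega. \tag{3.9}$$

**Factorization.** For each $x\in\overline{\mathbb R}$, solve

$$L_t=-LV,\qquad L|_{t=0}=\mathbf 1 .$$

Because $V\in\mathcal W_x^+$, both $L$ and $L^{-1}$ lie in $\mathbf 1+\mathcal W_x^+$. By (3.9) and (3.5), $(L\Psi E)_t=0$. This is the first formula of (3.8).

By (P2), $V+V^\sharp=2\pi\rho$. Therefore

$$(LL^\sharp)_t=-2\pi\,(L\Psi)\,C\,(L\Psi)^\sharp=-2\pi\,\Psi_0E^{-1}CE^{-\sharp}\Psi_0^\sharp=H_t ,$$

and $LL^\sharp=H$.

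Next define, for all $t\ge0$ and independently of $x$,

$$\Gamma=E\Psi_0^{-1}H\Psi_0^{-\sharp}E^\sharp,\qquad\text{so that}\qquad\Gamma_t=\Omega\Gamma+\Gamma\Omega^\sharp-2\pi C. \tag{3.10}$$

For $t<t_*$, we have $\Gamma=\Psi^{-1}\Psi^{-\sharp}=\mathbf 1+B+B^\sharp$ by (3.4). Since $\Omega$ commutes with $\Pi_\pm$, the off-diagonal block of (3.10) is (3.7).

We also note that $\Omega+\Omega^\sharp=2\pi(\Pi_+C\Pi_++\Pi_-C\Pi_-)$. Hence $\Gamma=\mathbf 1+B+B^\sharp$ holds for all $t\ge0$ once $B$ is continued by (3.7).

**Reconstruction.** Let $x$ be finite. By (P3),

$$\kappa V^{[x]}(i\kappa)=\int\frac{\kappa}{\kappa+ik}\,\rho^{[x]}(k)\,dk\ \longrightarrow\ \int\rho^{[x]}dk\qquad(\kappa\to\infty),$$

and the left side is bounded by $\int|\rho|\,dk$. Also $L^{[x]}(i\kappa)$ is bounded on compact time intervals and tends to $\mathbf 1$. Dominated convergence in $\mathbf 1-L=\int_0^tLV\,d\tau$ gives

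$$\kappa\big(\mathbf 1-L^{[x]}(i\kappa)\big)\ \longrightarrow\ \int_0^t\!\!\int\rho^{[x]}\,dk\,d\tau .$$

Taking the commutator with $D$ proves the second formula of (3.8).

**Lifespan.** Suppose that $t_*<\infty$ and that $H(x,t_*)$ is factorable at every $x\in\overline{\mathbb R}$. The map $(x,t)\mapsto H(x,t)$ is continuous. By Lemma 1(a), $L$ and $L^{-1}$ are then continuous, hence bounded, on the compact set $\overline{\mathbb R}\times[0,t_*]$.

By (3.8), $\Psi$ is bounded in $\mathbf 1+\mathcal W$. So $\|\rho(x,t)\|\le M$ for some constant $M$, and (2.3) yields

$$\|Q_t\|_{L^1}\le2\pi M\,(1+2\|Q\|_{L^1}).$$

Gronwall's inequality bounds $Q$ and $Q_t$. Hence $Q(t)$ converges in $\mathcal Q$ as $t\to t_*$. The limit is regular, because $\Delta^{-1}=\Psi(-\infty)$ stays bounded. The solution therefore extends past $t_*$, a contradiction. Together with (ii), this proves (iii). ∎

We add three remarks.

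First, the last step of the solution is linear too. The function $u=L^{-1}-\mathbf 1$ is the unique solution in $\mathcal W_x^+$ of

$$P_x\big((\mathbf 1+u)H-\mathbf 1\big)=0,$$

which for finite $x$ is a Wiener–Hopf integral equation. Eigenvalues and norming constants never appear. Solitons of any multiplicity are carried by $\Psi_0$.

Second, the family (3.1) realizes an arbitrary time dependence of the spectral transform. Take any curve $B(t)=\Pi_+B(t)\Pi_-$ that starts at the transform of $Q_0$ and has a continuous derivative in $\mathcal W\cap L^1(dk)$. The datum $C=-(B_t+B_t^\sharp)/2\pi$ has $\Omega=0$. By (3.7), the corresponding solution has exactly this transform throughout its lifespan.

Third, statement (i) fails when the two groups interlace. Take $n=3$, $\eta=\mathbf 1$ and $d_1<d_2<d_3$. Prescribe waves 1 and 3 at $+\infty$ and wave 2 at $-\infty$, with $C=\mathrm{diag}(0,c,0)$. Local existence and Lemma 2 do not use the ordering, and they give

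$$S_t=V(+\infty)S-SV(-\infty).$$

Let $Q_0$ be small. Let it couple only waves 1 and 3 on $x<0$, and only waves 1 and 2 on $x>0$. Denote the transfer matrices of these two parts by $U$ and $S'$. Then $S=S'U$, and the entries $(S_{12},S_{32})=(S'_{12},0)$ of $B$ do not depend on $U$.

However, $V(+\infty)$ has only a $(2,2)$ entry, $V_{32}(-\infty)=0$, and $V_{12}(-\infty)=-2\pi c\,\bar U_{11}S'_{12}/S'_{11}$. So at $t=0$,

$$\partial_tS_{32}=2\pi c\,U_{31}\bar U_{11}\,S'_{12}/S'_{11},$$

which does depend on $U$. No closed equation for $B$ exists in this case.

## 4. The lifespan in closed form

Assume now that the signature is ordered as well:

$$\pm\eta=\Theta_1-\Theta_2,$$

where $\Theta_1$ projects on the components with $d_j<d'$ and $\Theta_2=\mathbf 1-\Theta_1$. The threshold $d'$ need not equal $d_*$, and either projection may be zero. The overall sign of $\eta$ does not affect $\sharp$, so we take the plus sign.

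> **Theorem 2.** Under this assumption, $t_*$ is the first time at which the Hermitian matrix
> $$G(k,t)=\Theta_1H(+\infty,t)\Theta_1+\Theta_2H(-\infty,t)\Theta_2$$
> fails to be positive definite at some real $k$. In particular:
>
> **(a)** If $\eta=\Pi_+-\Pi_-$, every potential is regular and every solution is global.
>
> **(b)** If $\eta=\mathbf 1$, then $t_*$ is the first time at which the solution of (3.7) has operator norm one at some $k$. If moreover $C\le0$, then $t_*=\infty$.

Case (a) is the one in which the conserved quantity $a^\dagger\eta a$ is the net flux of the two groups of waves.

In the rest of this section, the indices 1 and 2 denote blocks relative to $\Theta_1,\Theta_2$. We need the following lemma, proved in the appendix.

> **Lemma 3.** For every $Q\in\mathcal Q$, the problem
> $$\Phi_x=\tilde Q\Phi,\qquad\Theta_1\Phi(+\infty)+\Theta_2\Phi(-\infty)=\mathbf 1$$
> has an invertible solution. For each $x\in\overline{\mathbb R}$ it can be written $\Phi=RZ$, where $Z$ is block diagonal and invertible in $\mathbf 1+\mathcal W$, and $R,R^{-1}\in\mathbf 1+\mathcal W_x^+$.

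*Proof of Theorem 2.* By Theorem 1(iii), it suffices to prove the following for each fixed $t$: $H$ is factorable at every $x$ if and only if $G>0$ at every $k$.

Suppose that $H=LL^\sharp$ is factorable at every $x$. At $x=+\infty$, (P4) gives $L_{12}=0$, so $H_{11}=L_{11}L_{11}^\dagger>0$. At $x=-\infty$ it gives $L_{21}=0$, so $H_{22}=L_{22}L_{22}^\dagger>0$. Thus $G>0$.

Conversely, suppose $G>0$, and apply Lemma 3 to $Q_0$. Since $\Psi_0$ and $\Phi$ solve the same linear equation, (3.10) shows that $H=\Phi A\Phi^\sharp$ with $A=A^\sharp$ independent of $x$. The boundary conditions on $\Phi$ give

$$A_{11}=H_{11}(+\infty),\qquad A_{22}=H_{22}(-\infty).$$

Since $A^\dagger=\eta A\eta$, we obtain $A+A^\dagger=2G$.

Now $Z^\sharp=Z^\dagger$, so $H=R\,(ZAZ^\dagger)\,R^\sharp$. The middle factor has Hermitian part $ZGZ^\dagger>0$, and is factorable at $x$ by Lemma 1(b). By the properties of $R$, so is $H$.

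In case (a), Lemma 3 shows that every potential is regular and that $\Phi=\Psi_0$. Then $A=E^{-1}\Gamma E^{-\sharp}$, whose block diagonal part is $G=E^{-1}(E^{-1})^\dagger>0$.

In case (b), $G=H(+\infty)$ is congruent to $\Gamma=\mathbf 1+B+B^\dagger$. This matrix is positive definite exactly when $B$ has operator norm less than one. If $C\le0$, then (3.6) gives $H\ge\mathbf 1$. ∎

## 5. Two waves with asymptotic values at opposite ends

### 5.1 Statement of the problem

We return to (1.1), with $g$ real, and impose one of the two conditions

$$\begin{aligned}\epsilon=+1:&\qquad a_1\to J_1\ \ (x\to+\infty),&&a_2e^{-2ikx}\to J_2\ \ (x\to-\infty),\\ \epsilon=-1:&\qquad a_1\to J_1\ \ (x\to-\infty),&&a_2e^{-2ikx}\to J_2\ \ (x\to+\infty).\end{aligned} \tag{5.1}$$

These are the second and fourth of the four cases listed after Theorem 3 of [1]. The transfer matrix has the form

$$S=\begin{pmatrix}S_{11}&b\\ \sigma\bar b&\bar S_{11}\end{pmatrix},\qquad|S_{11}|^2=1+\sigma|b|^2 .$$

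In the notation of [1], $S_{11}=1/\beta$ and $b=\sigma\bar\alpha/\bar\beta$. We write $b_0$ for the initial value of $b$.

> **Theorem 3.** Let $q_0\in L^1(\mathbb R)$, and let the products $gJ_j\bar J_l$ be continuous in $t$ with values in $\mathcal W\cap L^1(dk)$. If $\sigma=-1$, assume $|b_0|<1$ on the real axis, as regularity requires. Then (1.1), (5.1) has a unique maximal solution, given by Theorem 1, and
> $$b(k,t)=e^{\int_0^t\lambda}\,b_0(k)+\pi\int_0^te^{\int_\tau^t\lambda}\,(gJ_1\bar J_2)(k,\tau)\,d\tau, \tag{5.2}$$
> $$\lambda=\frac{\pi\epsilon}2\,g\,\big(\sigma|J_1|^2-|J_2|^2\big)+\frac i2\,\mathrm{p.v.}\!\int\frac{\big(g(\sigma|J_1|^2+|J_2|^2)\big)(\ell,t)}{k-\ell}\,d\ell. \tag{5.3}$$
>
> **(a)** If $\sigma=+1$, the solution is global.
>
> **(b)** If $\sigma=-1$, then $t_*$ is the first time at which (5.2) satisfies $\max_k|b|=1$.
>
> **(c)** Let $\sigma=-1$ and $g\ge0$. For $\epsilon=+1$ the solution is global. For $\epsilon=-1$ and time-independent data, it is global if and only if $\lambda b_0+\pi gJ_1\bar J_2=0$ wherever $g(|J_1|^2+|J_2|^2)>0$.

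The earlier solutions known to us concern values given at one end. Ablowitz, Kaup and Newell [2] solved self-induced transparency. Gabitov, Zakharov and Mikhailov [3] allowed a general preparation of the medium. Leon [1, 4] derived the spectral evolution for all four choices of ends.

Kotlyarov [5] linearized the Maxwell–Bloch problem in a quarter plane by a Riemann–Hilbert problem. Biondini, Prinari and Zhang [6] proved global well-posedness on the line for $\sigma=-1$, a Lorentzian $g$, $q_0\in H^1\cap L^{2,1}$, and a density matrix given at one end. Related matrix systems and forced equations were constructed by dressing in [7, 8].

To our knowledge, neither (5.2) nor an existence theory for (5.1) has been given before.

### 5.2 Evolution of the spectral transform

System (1.1) is (3.1) with

$$D=\begin{pmatrix}0&0\\0&2\end{pmatrix},\qquad\eta=\begin{pmatrix}1&0\\0&-\sigma\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\ \sigma\bar q&0\end{pmatrix},\qquad C=\frac{\sigma g}2JJ^\dagger\eta .$$

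In components,

$$C_{11}=\tfrac12\sigma g|J_1|^2,\qquad C_{12}=-\tfrac12gJ_1\bar J_2,\qquad C_{21}=\tfrac12\sigma gJ_2\bar J_1,\qquad C_{22}=-\tfrac12g|J_2|^2 .$$

For $\epsilon=+1$, $\Pi_+$ projects on the first component and $\Omega_{jj}=2\pi PC_{jj}$. Equation (3.7) reads

$$b_t=(\Omega_{11}+\bar\Omega_{22})\,b+\pi gJ_1\bar J_2 .$$

By (2.2), this is (1.2) with $\lambda$ as in (5.3).

For $\epsilon=-1$ we first apply (3.3). In the original variable $k$ we then have $\Omega_{jj}=-2\pi(1-P)C_{jj}$, and (3.7) becomes

$$\partial_tS_{21}=(\Omega_{22}+\bar\Omega_{11})\,S_{21}+2\pi C_{21}.$$

Since $S_{21}=\sigma\bar b$, conjugation again gives (1.2) and (5.3). Integrating (1.2) proves (5.2).

Statements (a) and (b) are the corresponding parts of Theorem 2. The first part of (c) holds because $C\le0$.

For the second part of (c), note that $\operatorname{Re}\lambda=\frac\pi2g(|J_1|^2+|J_2|^2)$. Where this vanishes, so does $gJ_1\bar J_2$, and $|b|$ is constant. Where it is positive,

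$$b-b_e=e^{\lambda t}(b_0-b_e),\qquad b_e=-\pi gJ_1\bar J_2/\lambda. \tag{5.4}$$

There $|b|$ reaches one in finite time unless $b_0=b_e$, in which case $b$ is constant. This completes the proof of Theorem 3. ∎

### 5.3 Outgoing waves

Let $w$ be the value of $a_1$ at the end where it is not prescribed. Solving the linear relation given by $S$, and then using (1.2), we find

$$|w|^2=\frac{|J_1-\epsilon bJ_2|^2}{1+\sigma|b|^2},\qquad\partial_t\log\big(1+\sigma|b|^2\big)=\pi\epsilon\sigma g\,\big(|J_1|^2-|w|^2\big). \tag{5.5}$$

The output intensity is thus explicit at all times.

The breakdown in Theorem 3(b) is a true singularity of the waves. At any $k$ where $|b(k,t_*)|=1$, the second identity in (5.5) forces

$$\int_0^{t_*}|g|\,|w|^2\,dt=\infty .$$

As an example, take $\sigma=\epsilon=-1$, $q_0=0$, and nonzero constants $J_1,J_2$. Let $g\ge0$ be independent of $t$, even, and maximal at $k=0$, with $g(0)>0$. With $I=|J_1|^2+|J_2|^2$, formula (5.2) gives

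$$|b(k,t)|\le\frac{2|J_1J_2|}{I}\Big(e^{\pi g(k)It/2}-1\Big).$$

Equality holds at $k=0$, where $\lambda$ is real. Therefore

$$t_*=\frac2{\pi g(0)I}\,\log\frac{(|J_1|+|J_2|)^2}{2|J_1J_2|}.$$

For $\sigma=+1$ and time-independent data, the large-time limit is also explicit. Fix $k$ with $g>0$, $|J_1|\ne|J_2|$ and $b_0\ne b_e$. If $\operatorname{Re}\lambda>0$, then $|b|\to\infty$ by (5.4), so $|w|\to|J_2|$. If $\operatorname{Re}\lambda<0$, then $b\to b_e$ and $b_t\to0$, so (5.5) gives $|w|\to|J_1|$. Hence

$$\lim_{t\to\infty}|w|=\begin{cases}\min(|J_1|,|J_2|),&\epsilon=+1,\\ \max(|J_1|,|J_2|),&\epsilon=-1.\end{cases}$$

The total reflection described in [1] is the case $\epsilon=+1$, $J_2=0$.

### 5.4 Comments

The two remaining cases of [1] correspond to $\Pi_+=\mathbf 1$ and $\Pi_-=\mathbf 1$. For them every integrable potential is regular, and Theorem 2 applies for both signs of $\sigma$. All four boundary value problems are therefore solved by the same formulas (3.5), (3.6) and (3.8). The nonlocal nonlinearity met in [1] comes from the phase of $\beta$, which cancels in the ratio $\alpha/\beta$.

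Several ingredients are classical. Solving a Lax equation by factorization is the idea of the dressing method [9] and of the QR solution of the Toda lattice [10]. One-sided boundary values of the singular Lax matrix are used in [5]. Taking $b$ rather than the reflection coefficient as the datum is familiar in nonlinear Fourier analysis; see for instance [11]. What we add is the cancellation leading to (3.9) for two-sided data, the resulting formula (3.6), and the exact lifespan obtained by factorizing up to $x=\pm\infty$.

Our hypothesis on $C$ covers all data in $H^1(dk)\cap L^1(dk)$, including Lorentzian, Gaussian and compactly supported Lipschitz lines. It is stronger than the $L^2$ condition under which [1] works formally. Discontinuous or sharp lines, and the polynomial dispersion terms allowed in the scheme of [1], are not treated here.

## Appendix: factorization lemmas

### A.1 Proof of Lemma 1

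**(a)** First let $H=\mathbf 1+f$ with $\|f\|<1/2$. For any $x$, the equation $u+P_x(uf)=-P_xf$ has a solution $u\in\mathcal W_x^+$, given by a Neumann series. Then $(\mathbf 1+u)H=\mathbf 1+v$ with $v\in\mathcal W_x^-$, and

$$\|u\|,\ \|v\|\le\frac{\|f\|}{1-\|f\|}<1 .$$

So $H=(\mathbf 1+u)^{-1}(\mathbf 1+v)$ is factorable at $x$. Its factors tend to $\mathbf 1$ as $f\to0$, uniformly in $x$.

Now let $H_0=L_+L_-$ be factorable at $x_0$. Put

$$A_+=\mathbf 1+P_x(L_+-\mathbf 1),\qquad A_+'=\mathbf 1+P_x(L_+^{-1}-\mathbf 1).$$

By (P1), these tend to $L_+$ and $L_+^{-1}$ as $x\to x_0$. The product $A_+A_+'$ lies in $\mathbf 1+\mathcal W_x^+$ and tends to $\mathbf 1$. Hence $A_+$ is invertible in $\mathbf 1+\mathcal W_x^+$ for $x$ near $x_0$. Define $A_-$ in the same way from $L_-$ and $1-P_x$.

As $(x,H)\to(x_0,H_0)$, we have $A_+^{-1}HA_-^{-1}\to\mathbf 1$. The first case then gives both the factorization of $H$ and the convergence of its factors to $L_\pm$.

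**(b)** We use the following theorem of Gohberg and Krein [12, §8]. An element of $\mathbf 1+\mathcal W$ whose Hermitian part is positive definite on the real axis has all partial indices zero. In our terms, it is factorable at $x=0$. Applied to $H^{[x]}$, this settles every finite $x$.

For $x=\pm\infty$, group the components by the value of $d_j$. Order the groups so that $\mathcal W_x^+$ is block upper triangular. Principal submatrices and Schur complements of $H$ again have positive definite Hermitian part. Block Gaussian elimination therefore gives

$$H=U_+\Lambda U_- ,$$

where $U_+$ is upper unitriangular, $U_-$ is lower unitriangular, and $\Lambda$ is block diagonal with positive definite Hermitian part. All three lie in $\mathbf 1+\mathcal W$ by Wiener's lemma.

By (P4), $U_\pm$ and their inverses lie in $\mathbf 1+\mathcal W_x^\pm$. Applying the Gohberg–Krein theorem to each block of $\Lambda$ completes the factorization. ∎

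### A.2 Proof of Lemma 3

If $\Theta_1$ or $\Theta_2$ is zero, take $R=\mathbf 1$. Otherwise, $S^\sharp S=\mathbf 1$ gives $S_{11}^\dagger S_{11}=\mathbf 1+S_{21}^\dagger S_{21}$. So $S_{11}$ is invertible, and $\Phi=Y(\Theta_1S+\Theta_2)^{-1}$ exists.

The matrix $\Phi^\dagger\eta\Phi$ is independent of $x$. Evaluate its first diagonal block at $-\infty$, where $\Phi_{21}=0$, and its second at $+\infty$, where $\Phi_{12}=0$. We obtain, for all $x$,

$$\Phi_{11}^\dagger\Phi_{11}-\Phi_{21}^\dagger\Phi_{21}>0,\qquad\Phi_{22}^\dagger\Phi_{22}-\Phi_{12}^\dagger\Phi_{12}>0 .$$

Hence $Z=\mathrm{diag}(\Phi_{11},\Phi_{22})$ is invertible, and

$$R=\Phi Z^{-1}=\begin{pmatrix}\mathbf 1&r'\\ r&\mathbf 1\end{pmatrix},$$

where $r$ and $r'$ have operator norm less than one at each $k$. By Wiener's lemma, $r,r'\in C(\overline{\mathbb R},\mathcal W)$.

The block $r=\Phi_{21}\Phi_{11}^{-1}$ satisfies the Riccati equation

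$$r(x)=\int_{-\infty}^x\tilde Q_{21}\,dy+\int_{-\infty}^x\big(\tilde Q_{22}r-r\tilde Q_{11}-r\tilde Q_{12}r\big)\,dy .$$

On this block $d_{jl}>0$. So the first integral lies in $\mathcal W_x^+$, and $\|(1-P_x)f\|\le\|(1-P_y)f\|$ for $y\le x$.

If $r(y)$ is replaced by $P_yr(y)$, the second integrand lies in $\mathcal W_y^+$, by (P2) and (P3). Consequently the bounded function $e(x)=\|(1-P_x)r(x)\|$ obeys

$$e(x)\le c\int_{-\infty}^x|Q(y)|\,e(y)\,dy,\qquad c=2+2\sup_y\|r(y)\| .$$

Gronwall's inequality gives $e=0$. The same argument applies to $r'$, integrating from $+\infty$ on the block where $d_{jl}<0$. Thus $R-\mathbf 1\in\mathcal W_x^+$ for all $x\in\overline{\mathbb R}$.

Finally, Wiener's lemma shows that $\mathbf 1+\theta(R-\mathbf 1)$ is invertible for every complex $\theta$ with $|\theta|\le1$. So $R-\mathbf 1$ has spectral radius less than one. The Neumann series for $R^{-1}$ converges in norm, and its sum lies in $\mathbf 1+\mathcal W_x^+$. ∎
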